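\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cX{\mathcal{X}}
\newcommand\hnu{\widehat{\nu}}
\newcommand\hh{\widehat{h}}
\newcommand\AND{\quad\textrm{and}\quad}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\Ima{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{On small value estimates for elliptic and modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
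\maketitle

\begin{abstract}
Let $\wp$ be a Weierstrass function with algebraic invariants and let $\wp(u)$ be transcendental. We ask how small a non-zero integer polynomial of degree at most $n$ and height at most $\exp(n^\beta)$ can be, for every large $n$, at the points $\wp(au)$ with $1\le a\le n^\sigma$, together with its derivatives of order less than $n^\tau$. Gel'fond's criterion with multiplicities rules out the bound $\exp(-n^\nu)$ when $\nu>1+\beta-\tau$, and gains nothing from the number of points. For $\sigma+\tau<1\le\beta$ we prove that the exact threshold is $1+\beta-\sigma-\tau$, the value given by the box principle. This is an optimal small value estimate, in the sense of Roy, for elliptic curves. We also find the exact threshold for complex multiplication and for the Hecke orbit of a transcendental $j$-invariant.
\end{abstract}

{\footnotesize
\textbf{MSC 2020}: 11J85 (Primary), 11J89, 11G05 (Secondary).

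\textbf{Keywords}: Gel'fond's criterion, small value estimate, elliptic curve, Hecke orbit, heights.\par}

\section{Introduction}

Gel'fond's criterion says that integer polynomials of controlled degree and height cannot be very small at a transcendental number at all large scales. The auxiliary polynomials of transcendence theory are usually small at many points of an algebraic group, and the criterion looks at these points one at a time. Roy asked for criteria which use all the points together, and called them \textsl{small value estimates}. He showed that a conjectural estimate of this kind for $\mathbb G_a\times\mathbb G_m$ is equivalent to Schanuel's conjecture \cite{R01}. He also obtained the elliptic analogue, for the product of $\mathbb G_a$ by an elliptic curve \cite{R02}.

In one variable, the problem is to compute a uniform exponent of approximation. Fix real numbers $\beta\ge1$ and $\tau\ge0$. For $P\in\bZ[X]$ of degree at most $n$, write $\|P\|$ for the maximum modulus of its coefficients, $P^{[k]}=P^{(k)}/k!$ and $P^*(X)=X^nP(1/X)$. For $x\in\bP^1(\bC)$, set
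\[
 |P|_x=\max_{0\le k<n^\tau}|P^{[k]}(x)|\ \textrm{ if } |x|\le1,
 \qquad
 |P|_x=\max_{0\le k<n^\tau}|(P^*)^{[k]}(1/x)|\ \textrm{ otherwise}.
\]
Given a sequence $\cX=(\cX_n)$ of finite subsets of $\bP^1(\bC)$, we denote by $\hnu(\cX)$ the supremum of the real numbers $\nu$ such that, for every large $n$, the system
\begin{equation}\label{system}
 \deg P\le n,\qquad \|P\|\le\exp(n^\beta),\qquad \max_{x\in\cX_n}|P|_x\le\exp(-n^\nu)
\end{equation}
has a non-zero solution $P\in\bZ[X]$. If $\cX_n$ has about $n^\sigma$ points and $\sigma+\tau<1$, the box principle gives $\hnu(\cX)\ge1+\beta-\sigma-\tau$.

Upper bounds are harder to obtain. Let $\xi$ be transcendental. For the single point $\xi$, Gel'fond's criterion, in the form due to Brownawell \cite{Br74} and Waldschmidt \cite{Wa}, gives $\hnu\le1+\beta$. Laurent and Roy \cite{LR} took the derivatives into account and obtained $1+\beta-\tau$. Roy then studied the two linear groups of dimension one, under mild conditions on the parameters. He reached the exponent of the box principle for the translates of $\xi$ by the multiples of a \emph{rational} point \cite[Theorem 1.1]{R10}. For the multiples $a\xi$ and for the powers $\xi^a$ with $a\le n^\sigma$, he obtained in \cite{R10} and \cite{R08} the respective bounds
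\[
 1+\beta-\tfrac34\sigma-\tau \AND 1+\beta-\tfrac5{11}\sigma-\tau .
\]
Results for $\mathbb G_a\times\mathbb G_m$ are proved in \cite{R13,NR}. For elliptic curves, the remaining groups of dimension one, we know of no earlier bound better than the one-point bound $1+\beta-\tau$.

Our main result determines the exponent in this case. Let $\Omega\subset\bC$ be a lattice whose Weierstrass function $\wp$ has algebraic invariants $g_2,g_3$. Let $R$ be a subring of $\bC$ with $R\Omega\subseteq\Omega$, and let $\kappa$ be its rank. Thus either $R=\bZ$ and $\kappa=1$, or $R$ is an imaginary quadratic order and $\kappa=2$.

\begin{Thm}\label{thm:ell}
Suppose that $\sigma>0$ and $\kappa\sigma+\tau<1$. Let $u\in\bC\setminus\Omega$ be such that $\wp(u)$ is transcendental, and set $\cX_n=\{\wp(au)\,;\,a\in R,\ 0<|a|\le n^\sigma\}$. Then
\[
 \hnu(\cX)=1+\beta-\kappa\sigma-\tau .
\]
\end{Thm}

No Diophantine condition is imposed on $u$. The upper bound passes to any finitely generated $R$-module which contains a transcendental point. The next result shows that it cannot be improved in this generality, whatever the rank.

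\begin{Thm}\label{thm:rank}
Suppose that $\sigma>0$ and $\kappa\sigma+\tau<1$, and let $s\ge1$. For $u_1,\dots,u_s\in\bC\setminus\Omega$, set
\[
 \cX_n=\{\wp(a_1u_1+\dots+a_su_s)\,;\,a_1,\dots,a_s\in R,\ \max|a_i|\le n^\sigma\}.
\]
If one of the numbers $\wp(u_i)$ is transcendental, then $\hnu(\cX)\le1+\beta-\kappa\sigma-\tau$. Equality holds for some $u_1,\dots,u_s$ such that $\wp(u_1),\dots,\wp(u_s)$ are algebraically independent over $\bQ$.
\end{Thm}

Our method needs correspondences rather than a group law. It therefore also applies when the curve, instead of the point, moves in its isogeny class. Let $j$ denote the modular invariant.

\begin{Thm}\label{thm:mod}
Suppose that $\sigma>0$ and $2\sigma+\tau<1$. Let $u$ be a point of the upper half-plane such that $j(u)$ is transcendental, and set $\cX_n=\{j(\gamma u)\,;\,\gamma\in M_2(\bZ),\ 1\le\det\gamma\le n^\sigma\}$. Then
\[
 \hnu(\cX)=1+\beta-2\sigma-\tau .
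\]
\end{Thm}

The upper bounds remain true if $|P|_x$ is defined by the values $P^{[k]}(x)$ at every finite point $x$, as in Roy's papers (see Remark~\ref{rem:plain}). Our results concern dimension one only, and they do not imply the conjecture of \cite{R02}.

\medskip

Let us recall how Roy treats the multiples $a\xi$. He takes the greatest common divisor of the polynomials $P(pX)$ and of their first derivatives, where $p$ runs through the primes up to $n^{\sigma/4}$. A resultant shows that this divisor is still small at the points $pp'\xi$, where $p'$ is a second prime. Asking for a factor common to \emph{all} the $P(pX)$ divides the number of usable points by the size of $p$, and this causes a loss in the exponent.

We look instead for a root which is common to \emph{most} members of a much larger family. The roots of $P$ close to $\wp(au)$ give, after division by $a$, algebraic points close to $u$. We record them in a probability measure $\mu_a$. Liouville's inequality shows that $\mu_{pb}$ and $\mu_{p'b}$ are concentrated on the same point for most $b$, as long as the primes $p$ and $p'$ are below a very small power of $n$. This step is a form of Chudnovsky's semi-resultant \cite{Br77}. We then let $a$ run through the products of $m$ such primes, with $m$ large and fixed. These products fill $[1,n^\sigma]$ up to a power of $\log n$, and any two of them are joined by $m$ changes of one factor. A majority argument, in the spirit of linearity testing \cite{BLR}, gives a single algebraic point close to $u$. As in Gel'fond's proof, this point does not change with $n$, so it is equal to $u$.

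Sections~\ref{sec:roots} and~\ref{sec:maj} contain this general mechanism, and Section~\ref{sec:ell} applies it to elliptic curves. It breaks down when $u$ is very close to a torsion point, since many multiples of $u$ may then share the same roots. We show in Section~\ref{sec:tors} that this happens for finitely many $n$ only. Section~\ref{sec:mod} deals with Hecke orbits, and Section~\ref{sec:low} contains the lower bounds and completes the proofs.

\section{Notation}\label{sec:not}

In the modular case we put $\kappa=2$. In Sections~\ref{sec:roots} to~\ref{sec:mod} we fix $\delta>0$ and an integer $m\ge48\sigma/\delta$, and we set
\[
 \nu=1+\beta-\kappa\sigma-\tau+\delta .
\]
The following quantities depend on $n$:
\[
 H=n^\beta,\quad S=n^\sigma,\quad N=S^\kappa,\quad T=n^\tau,\quad V=n^\nu,\quad r=V/T,\quad A=S^{1/m}.
\]
Since $\kappa\sigma+\tau<1\le\beta$, they satisfy
\begin{equation}\label{param}
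 NVT=n^{1+\delta}H,\qquad V\ge n^{1+\delta}\AND A^{12}\le n^{\delta/4}.
\end{equation}
The integer $n$ is always large. The constants implied by $O$, $\ll$ and $\asymp$ may depend on all the fixed data, including $u$ and $m$, but not on $n$. Sums over a multiset are taken with multiplicities.

We equip $\bP^1(\bC)$ with the chordal distance, and we define a proximity function with values in $[0,\infty]$, by
\[
 \dist(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}}\AND \pr(x,y)=-\log\dist(x,y).
\]
We write $h$ for the absolute logarithmic Weil height, with $h(\infty)=0$. For a non-zero $P\in\bZ[X]$ of degree at most $n$, we denote by $Z_n(P)$ the multiset of its $n$ roots in $\bP^1(\bC)$, where $\infty$ has multiplicity $n-\deg P$. The Mahler measure satisfies $2^{-n}\|P\|\le M(P)\le(n+1)\|P\|$. In particular, if $\|P\|\le e^H$, then
\begin{equation}\label{sumh}
 \sum_{\theta\in Z_n(P)}\big(h(\theta)+1\big)\le\log M(P)+n\ll H .
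\end{equation}

We use Liouville's inequality in the following form. Let $K\subset\bC$ be a number field, and let $Y$ be a finite multiset of algebraic numbers which is stable under conjugation over $K$. Then
\begin{equation}\label{liou}
 \sum_{y\in Y}\log^+|y|\le[K:\bQ]\sum_{y\in Y}h(y).
\end{equation}
Indeed, if $y$ has $d$ conjugates over $K$, they contribute at most $[\bQ(y):\bQ]h(y)\le d[K:\bQ]h(y)$ to the left-hand side.

\section{Small values and roots}\label{sec:roots}

We first express the smallness of $|P|_x$ in terms of the roots of $P$. The derivatives allow us to cap the contribution of each root at $r$.

\begin{Lem}\label{lem:roots}
Let $P\in\bZ[X]$ be non-zero of degree at most $n$, and let $x\in\bP^1(\bC)$. If $|P|_x\le e^{-V}$, then
\[
 \sum_{\theta\in Z_n(P)}\min\{r,\pr(x,\theta)\}\ge V-5n .
\]
\end{Lem}

\begin{proof}
The chordal distance is invariant under inversion. Replacing $(P,x)$ by $(P^*,1/x)$ if necessary, we may assume that $|x|\le1$. Put $\rho=e^{-r}$, so that $\rho^T=e^{-V}$. We have $\sum_k|P^{[k]}(x)|\le2^{n+1}\|P\|$ and $\|P\|\ge1$. On the circle $|y-x|=\rho$, Taylor's formula therefore gives
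\[
 |P(y)|\le ne^{-V}+2^{n+1}\|P\|\rho^T\le4^{n+1}M(P)e^{-V}.
\]
By Jensen's formula, it follows that
\[
 \prod_{\theta\ne\infty}\frac{\max\{\rho,|x-\theta|\}}{\max\{1,|\theta|\}}\le4^{n+1}e^{-V}.
\]
Each factor is at least $\frac12\max\{\rho,\dist(x,\theta)\}$. This is clear if $|\theta|\le2$, and otherwise it follows from $|x-\theta|\ge|\theta|/2$. Hence the product of the numbers $\max\{\rho,\dist(x,\theta)\}$ over all of $Z_n(P)$ is at most $8^{n+1}e^{-V}$. We conclude by taking logarithms.
\end{proof}

\begin{Rem}\label{rem:plain}
For $x\in\bC$ with $|x|>1$, we have
\[
 (P^*)^{[k]}(1/x)=\sum_{i=0}^k(-1)^i\binom{n-i}{k-i}x^{i+k-n}P^{[i]}(x).
\]
Thus $|P|_x\le2^{n+1}\max_{k<T}|P^{[k]}(x)|$ as soon as $2T\le n$. Since $\nu>1$, the factor $2^{n+1}$ has no effect on our upper bounds for the exponents.
\end{Rem}

\section{A majority principle}\label{sec:maj}

Fix $u\in\bC$. The \textsl{weight} of a point $v$ of the disk $|v-u|<1$ is
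\[
 \wt_n(v)=\min\{r,-\log|u-v|\}.
\]
For finite multisets $W,W'$ of points of this disk, we set
\[
 \wt_n(W)=\sum_{v\in W}\wt_n(v)\AND
 \cE(W,W')=\sum_{\substack{v\in W,\ v'\in W'\\ v\ne v'}}\log\frac2{|v-v'|}.
\]
Suppose that we are given finite sets $I_1(n),\dots,I_m(n)$ and a constant $c>0$ such that
\begin{equation}\label{index}
 I_l(n)\subseteq I_l(n+1)\AND |I_l(n)|\sim cA^\kappa/\log A\qquad(l=1,\dots,m).
\end{equation}
Their product $I=I(n)=I_1(n)\times\dots\times I_m(n)$ then satisfies
\begin{equation}\label{sizeI}
 |I|\asymp N(\log n)^{-m}\AND |I(n+1)|\sim|I(n)|.
\end{equation}
A pair $(i,i')\in I^2$ is \textsl{$l$-adjacent} if $i$ and $i'$ have the same coordinates, except possibly the $l$-th one. There are $|I|\,|I_l|$ such pairs. This section is devoted to the following statement.

\begin{Prop}\label{prop:maj}
Let $\cG$ be an infinite set of positive integers. For $n\in\cG$ and $i\in I(n)$, let $W_{n,i}$ be a multiset of at most $2n$ points of the disk $|v-u|<1$. Suppose that the following conditions hold as $n$ tends to infinity in $\cG$.
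\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} We have $\wt_n(W_{n,i})\ge V/4$ for all but $o(|I|)$ indices $i\in I$.
\item\label{H2} For each $l$ and each $n'\in\{n,n+1\}\cap\cG$, the mean of $\cE(W_{n,i},W_{n',i'})$ over the $l$-adjacent pairs of $I(n)$ is $o(VT)$.
\end{enumerate}
Then there are points $v_n$, defined for large $n\in\cG$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{C1} The point $v_n$ has multiplicity at least $T/8$ in $W_{n,i}$ for all but $o(|I|)$ indices $i\in I$.
\item\label{C2} If $\cG$ contains all large integers, then $v_n=u$ for all large $n$.
\end{enumerate}
\end{Prop}

In what follows, a \textsl{law} is either a finitely supported probability measure on $\bC$ or the zero measure. For finitely supported measures $\mu,\mu'$, put
\[
 D(\mu,\mu')=1-\sum_v\mu(v)\mu'(v).
\]
For probability measures, this is the probability that independent samples from $\mu$ and $\mu'$ are different. Consequently, any three laws satisfy
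\begin{equation}\label{tri}
 D(\mu,\mu'')\le D(\mu,\mu')+D(\mu',\mu''),
\end{equation}
the case where one of them is zero being trivial.

\begin{Lem}\label{lem:maj}
Let $(\mu_i)_{i\in I}$ be laws, with mean $\overline\mu$. Let $\varepsilon_l$ be the mean of $D(\mu_i,\mu_{i'})$ over the $l$-adjacent pairs, and suppose that $\varepsilon=\varepsilon_1+\dots+\varepsilon_m<1$. Then $\overline\mu(v)\ge1-\varepsilon$ for some $v\in\bC$.
\end{Lem}

\begin{proof}
Choose $i,i'\in I$ uniformly and independently. Let $i^{(l)}$ be the index whose first $l$ coordinates are those of $i'$, and whose other coordinates are those of $i$. The pair $(i^{(l-1)},i^{(l)})$ is uniformly distributed among the $l$-adjacent pairs. By \eqref{tri}, the mean of $D(\mu_i,\mu_{i'})$ is at most $\varepsilon$. This mean is equal to $1-\sum_v\overline\mu(v)^2$, which is at least $1-\max_v\overline\mu(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:maj}]
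Let $e_{n,i}(v)$ be the multiplicity of $v$ in $W_{n,i}$. If $\wt_n(W_{n,i})\ge V/4$, we define a law supported on $W_{n,i}$ by
\[
 \mu_{n,i}(v)=\frac{e_{n,i}(v)\wt_n(v)}{\wt_n(W_{n,i})}.
\]
Otherwise we put $\mu_{n,i}=0$. Let $n'\in\{n,n+1\}\cap\cG$. Since $|v-v'|\le2\max\{|u-v|,|u-v'|\}$, any distinct points $v,v'$ of the disk satisfy
\[
 \wt_n(v)\wt_{n'}(v')\ll r\log\frac2{|v-v'|}.
\]
When both laws are non-zero, we deduce that
\[
 D(\mu_{n,i},\mu_{n',i'})\ll\frac r{V^2}\,\cE(W_{n,i},W_{n',i'})=\frac{\cE(W_{n,i},W_{n',i'})}{VT}.
\]
By \ref{H1} and \eqref{sizeI}, one of the two laws is zero for a proportion $o(1)$ of the $l$-adjacent pairs only. Thus, by \ref{H2}, the mean of $D(\mu_{n,i},\mu_{n',i'})$ over these pairs tends to $0$.

Take $n'=n$. Lemma~\ref{lem:maj} provides a point $v_n$ such that the mean of $\mu_{n,i}(v_n)$ tends to $1$. For all but $o(|I|)$ indices $i$ we then have $\mu_{n,i}(v_n)\ge3/4$, and so
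\begin{equation}\label{mult}
 e_{n,i}(v_n)\wt_n(v_n)\ge V/8 .
\end{equation}
This gives \ref{C1}, because $\wt_n(v_n)\le V/T$.

Suppose now that $\cG$ contains all large integers, and take $n'=n+1$. By the above and \eqref{sizeI}, some $1$-adjacent pair of $I(n)$ satisfies
\[
 \mu_{n,i}(v_n)\ge3/4,\qquad \mu_{n+1,i'}(v_{n+1})\ge3/4\AND D(\mu_{n,i},\mu_{n+1,i'})<1/2 .
\]
This forces $v_n=v_{n+1}$. Hence $v_n$ is equal to a fixed point $v$ for all large $n$. By \eqref{mult} and \eqref{param}, we have $-\log|u-v|\ge V/(16n)\ge n^\delta/16$ for all large $n$, so $v=u$.
\end{proof}

\section{Multiples of a point on an elliptic curve}\label{sec:ell}

In this section and the next, $u$ and $\cX$ are as in Theorem~\ref{thm:ell}. We assume that \eqref{system} has a non-zero solution $P_n$ for each large $n$, with $\nu$ as in Section~\ref{sec:not}, and we seek a contradiction.

We identify $E=\bC/\Omega$ with its Weierstrass cubic. We fix a number field $K\subset\bC$ over which this curve and the endomorphisms in $R$ are defined. The point $u$ of $E$ is not algebraic. Let $\hh$ be the N\'eron--Tate height, normalized by $\hh=h\circ\wp+O(1)$ (see \cite[VIII.9]{Si}). It is a non-negative quadratic form which vanishes only at the torsion points. A non-zero $a\in R$ has a kernel of order $|a|^2$, and $\hh(aw)=|a|^2\hh(w)$.

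Write $|z|_E$ for the distance from $z$ to $\Omega$, and put $\lambda(z)=\log^+(1/|z|_E)$. We have
\begin{equation}\label{lift}
 \pr\big(\wp(z),\wp(w)\big)=\lambda(z-w)+\lambda(z+w)+O(1).
\end{equation}
Indeed, if $\sigma_\Omega$ denotes the sigma function, the chordal distance between $\wp(z)$ and $\wp(w)$ is
\[
 \frac{|\sigma_\Omega(z-w)\sigma_\Omega(z+w)|}{F(z)F(w)},\quad\textrm{where } F=\big(|\sigma_\Omega^2|^2+|\sigma_\Omega^2\wp|^2\big)^{1/2}.
\]
On a compact set we have $F\asymp1$ and $|\sigma_\Omega(z)|\asymp|z|_E$, whence \eqref{lift}. The case $w=0$ gives $2\lambda(z)=\log^+|\wp(z)|+O(1)$. By \eqref{liou}, any finite multiset $Y$ of non-zero algebraic points of $E$ which is stable under conjugation over $K$ therefore satisfies
\begin{equation}\label{liouE}
 \sum_{y\in Y}\lambda(y)\ll\sum_{y\in Y}\big(\hh(y)+1\big).
\end{equation}

Let $Z_n$ be the multiset of $2n$ points of $E$ obtained by pulling back $Z_n(P_n)$ by $\wp$. It is stable under conjugation over $K$. From \eqref{sumh}, \eqref{lift} and Lemma~\ref{lem:roots} we get
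\begin{equation}\label{Zn}
 \sum_{w\in Z_n}\big(\hh(w)+1\big)\ll H\AND \sum_{w\in Z_n}\min\{r,\lambda(au-w)\}\ge V-O(n)
\end{equation}
for each $a\in R$ with $0<|a|\le S$.

We now choose the index sets. If $R=\bZ$, let $\Pi$ be the set of prime numbers. Otherwise, let $\Pi$ consist of one element of norm $p$ for each prime number $p$ which is a norm from $R$. Up to finitely many exceptions, these are the primes which split completely in the ring class field of $R$ \cite[\S9]{Cox}, so they have a positive density by Chebotarev's theorem. In both cases, the number of $\pi\in\Pi$ with $|\pi|\le A$ is asymptotic to a positive multiple of $A^\kappa/\log A$. List $\Pi$ by increasing modulus. Let $I_l(n)$ be the set of $\pi\in\Pi$ with $|\pi|\le A$ whose position in the list is congruent to $l$ modulo $m$. Then \eqref{index} holds. We identify $(\pi_1,\dots,\pi_m)\in I$ with the product $a=\pi_1\cdots\pi_m$. These products satisfy $|a|\le S$ and have pairwise distinct moduli.

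Finally, put $\Delta=\Delta_n=n^{\nu-1-\delta/2}$, so that $\Delta\ge n^{\delta/2}$. We say that $n$ is \textsl{good} if
\begin{equation}\label{good}
 \lambda(qu)\le|q|^\kappa\Delta\qquad\textrm{for each $q\in R$ with $0<|q|\le2S$}.
\end{equation}
The right-hand side is at most $4N\Delta$. We set $L=5N\Delta$.

\begin{Prop}\label{prop:ell}
There are infinitely many good integers, and infinitely many integers which are not good. For each large good $n$, there is $v_n\in\bC$ with $|u-v_n|<e^{-L}$ such that $av_n$ has multiplicity at least $T/8$ in $Z_n$ for all but $o(|I|)$ elements $a\in I$.
\end{Prop}

Let $n$ be good and let $a\in I$. We say that $w\in Z_n$ is \textsl{attached} to $a$ if $\lambda(au-w)>L$. There is then a unique $v\in\bC$ with $|a(u-v)|<e^{-L}$ and $av=w$ in $E$. We denote by $W_{n,a}$ the multiset of these points $v$. A point $w$ is attached to at most one element of $I$. Otherwise the difference $q$ of two such elements would satisfy $\lambda(qu)>L-\log2$, contrary to \eqref{good}. The next two lemmas check the hypotheses of Proposition~\ref{prop:maj} for the set $\cG$ of large good integers.

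\begin{Lem}\label{lem:H1}
For good $n$, we have $\wt_n(W_{n,a})\ge V/4$ for all but $o(|I|)$ elements $a\in I$.
\end{Lem}

\begin{proof}
Fix $w\in Z_n$ and $t\ge2$. If $a\ne a'$ are such that $\lambda(au-w)$ and $\lambda(a'u-w)$ both exceed $t$, then $\lambda((a-a')u)\ge t/2$. By \eqref{good}, this gives $|a-a'|^\kappa\ge t/(2\Delta)$. The set $I$ lies in a ball of radius $S$ of a real space of dimension $\kappa$, so the number of $a\in I$ with $\lambda(au-w)>t$ is $O(1+N\Delta/t)$. Integrating over $t$, we find
\[
 \sum_{a\in I}\min\{L,\lambda(au-w)\}\ll N+L+N\Delta\log L\ll N\Delta\log n .
\]
The sum of these quantities over $w\in Z_n$ is $O(NVn^{-\delta/2}\log n)$, which is $o(V|I|)$ by \eqref{sizeI}. Hence, for all but $o(|I|)$ elements $a$, the points which are not attached to $a$ contribute at most $V/2$ to the second sum in \eqref{Zn}. An attached point $w$ gives a point $v$ of weight at least $\min\{r,\lambda(au-w)\}$. Thus $\wt_n(W_{n,a})\ge V/2-O(n)\ge V/4$.
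\end{proof}

\begin{Lem}\label{lem:H2}
Suppose that $n$ and $n'\in\{n,n+1\}$ are good. Then the mean of $\cE(W_{n,a},W_{n',a'})$ over the $l$-adjacent pairs of $I(n)$ is $o(VT)$.
\end{Lem}

\begin{proof}
Fix $\pi,\pi'\in I_l$ and consider the pairs $(a,a')=(\pi b,\pi'b)$, where $b$ is the product of the other $m-1$ coordinates. Let $v\in W_{n,a}$ and $v'\in W_{n',a'}$ be distinct, and let $w\in Z_n$ and $w'\in Z_{n'}$ be the points they come from. In $E$ we have
\[
 \pi'w-\pi w'=\pi\pi'b\,(v-v').
\]
The right-hand side is a non-zero complex number of modulus at most $AS|v-v'|\le2ASe^{-L}$. So $\pi'w-\pi w'$ is a non-zero point of $E$, and
\[
 \log\frac2{|v-v'|}\le2\lambda(\pi'w-\pi w').
\]
Since $w$ determines $a$, a given pair $(w,w')$ occurs for at most one $b$. The multiset of all non-zero points $\pi'w-\pi w'$ with $(w,w')\in Z_n\times Z_{n'}$ is stable under conjugation over $K$. Moreover $\hh(\pi'w-\pi w')\le2A^2(\hh(w)+\hh(w'))$. By \eqref{liouE} and \eqref{Zn}, we obtain
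\[
 \sum_b\cE(W_{n,\pi b},W_{n',\pi'b})\ll A^2nH .
\]
There are $|I|/|I_l|\ge|I|/A^2$ values of $b$. By \eqref{sizeI} and \eqref{param}, the mean in the statement is therefore
\[
 \ll A^4nH(\log n)^m/N\le n^{-\delta/2}(\log n)^m\,VT. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ell}]
Suppose that no large $n$ is good. For each large $n$, there are then $q_n\in R$ and $\omega_n\in\Omega$ with $0<|q_n|\le2S$ and $|q_nu-\omega_n|<e^{-\Delta}$. The period $q_{n+1}\omega_n-q_n\omega_{n+1}$ is $O(Se^{-\Delta})$, so it vanishes for large $n$. The sequence $\omega_n/q_n$ is thus eventually constant. As it tends to $u$, the point $u$ is a torsion point, which is impossible. Hence $\cG$ is infinite.

By Lemmas~\ref{lem:H1} and~\ref{lem:H2}, Proposition~\ref{prop:maj} applies, and its assertion \ref{C1} provides the points $v_n$. They are algebraic points of $E$, since $av_n\in Z_n$ for some $a\in I$. In particular $v_n\ne u$. By assertion \ref{C2}, infinitely many integers are not good.
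\end{proof}

\section{Approximation by torsion points}\label{sec:tors}

We keep the notation and the assumption of Section~\ref{sec:ell}. We show that the following statement holds, in contradiction with Proposition~\ref{prop:ell}.

\begin{Prop}\label{prop:tors}
If $n$ is large and good, then $n-1$ is good.
\end{Prop}

For an algebraic point $v$ of $E$, write $d(v)=[K(v):K]$. Multiplication by $a$ may divide this degree by as much as $|a|^2$. We need to know that, for most $a$, it does not lower the degree at all.

\begin{Lem}\label{lem:drop}
Let $v$ be an algebraic point of $E$, and let $a_1,\dots,a_k$ be non-zero elements of $R$ such that the integers $|a_1|^2,\dots,|a_k|^2$ are pairwise coprime. If $d(a_iv)<d(v)$ for each $i$, then $2^k\le d(v)$.
\end{Lem}

\begin{proof}
Let $O$ be the set of conjugates of $v$ over $K$. Multiplication by $a_i$ is not injective on $O$. Since the Galois group acts transitively on $O$, for each $y\in O$ there is a non-zero $e\in\ker a_i$ with $y+e\in O$. Put $G_i=\ker a_1+\dots+\ker a_i$ and $G_0=\{0\}$. By coprimality, such a point $e$ is not in $G_{i-1}$. So $y+G_i$ contains two distinct cosets of $G_{i-1}$ which meet $O$. By induction on $i$, the coset $y+G_i$ contains at least $2^i$ points of $O$ for every $y\in O$.
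\end{proof}

\begin{Lem}\label{lem:far}
Let $n$ be large and good, and let $q\in R$ satisfy $|q|\le2S$ and $qv_n\ne0$ in $E$. Then $\lambda(qv_n)=o(\Delta)$, uniformly in $q$.
\end{Lem}

\begin{proof}
Write $v=v_n$ and $d=d(v)$. Some $a\in I$ maps all the conjugates of $v$ into $Z_n$, so $d\le2nS^2$.

Suppose first that $v$ is a torsion point. By a theorem of Masser \cite{Ma}, the torsion subgroup of $E$ over an extension of $K$ of degree $d$ has order $O(d\log2d)$. Hence $|qv|_E\gg1/(d\log2d)$ and $\lambda(qv)=O(\log n)$.

Suppose now that $\hh(v)>0$. Among the $a\in I$ with $d(av)<d$, choose a maximal family in which no two elements share a factor $\pi$. By Lemma~\ref{lem:drop}, it has $O(\log n)$ members. Every $a\in I$ with $d(av)<d$ shares a factor with one of them, so the proportion of such $a$ is $O(\sum_l\log n/|I_l|)=o(1)$. By Proposition~\ref{prop:ell}, there is thus a set $J\subseteq I$ with $|J|\ge|I|/2$ such that, for each $a\in J$, the point $av$ has $d$ conjugates, all of multiplicity at least $T/8$ in $Z_n$. These sets of conjugates are pairwise disjoint, because the heights $|a|^2\hh(v)$ are distinct. Then \eqref{Zn} gives
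\[
 Td\sum_{a\in J}\big(|a|^2\hh(v)+1\big)\ll H .
\]
The ring $R$ has $O(X^\kappa)$ non-zero elements of modulus at most $X$. Consequently $\sum_{a\in J}|a|^2\gg|J|^{1+2/\kappa}\gg NS^2(\log n)^{-3m}$. Applying \eqref{liouE} to the conjugates of $qv$, we conclude that
\[
 \lambda(qv)\ll d\big(S^2\hh(v)+1\big)\ll\frac H{NT}(\log n)^{3m}=n^{-\delta/2}(\log n)^{3m}\Delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tors}]
Suppose that $n$ is good and that $n-1$ is not. There is then $q\in R$ with $0<|q|\le2S$ and
\[
 \Delta_{n-1}<\lambda(qu)\le4N\Delta .
\]
Since $L=5N\Delta$, we have $|q(u-v_n)|\le2Se^{-L}\le\frac12|qu|_E$. Hence $qv_n\ne0$ in $E$, and $\lambda(qv_n)\ge\lambda(qu)-1\ge\Delta/2$. For large $n$, this contradicts Lemma~\ref{lem:far}.
\end{proof}

Proposition~\ref{prop:ell} implies that there are arbitrarily large good $n$ such that $n-1$ is not good. So the polynomials $P_n$ cannot exist. As $\delta>0$ is arbitrary, we have proved that
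\begin{equation}\label{upE}
 \hnu(\cX)\le1+\beta-\kappa\sigma-\tau\qquad\textrm{in the setting of Theorem~\ref{thm:ell}}.
\end{equation}

\section{Hecke orbits}\label{sec:mod}

We now turn to the modular case.

\begin{Prop}\label{prop:mod}
In the setting of Theorem~\ref{thm:mod}, we have $\hnu(\cX)\le1+\beta-2\sigma-\tau$.
\end{Prop}

Distribute the prime numbers into $m$ classes according to their position modulo $m$, as before. Let $I_l(n)$ be the set of sublattices of $\bZ^2$ whose index is a prime $p\le A$ of the $l$-th class. There are $p+1$ sublattices of index $p$, so \eqref{index} holds with $\kappa=2$. For $i=(\Lambda_1,\dots,\Lambda_m)\in I$, the lattice $\Lambda(i)=\Lambda_1\cap\dots\cap\Lambda_m$ has squarefree index at most $S$, and it determines $i$. Choose a matrix $\gamma_i$ of positive determinant, whose rows form a basis of $\Lambda(i)$, such that $\gamma_iu$ lies in the standard fundamental domain of $\mathrm{SL}_2(\bZ)$. Put
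\[
 \varphi_i(z)=j(\gamma_iz),\qquad x_i=\varphi_i(u)\in\cX_n\AND B=n^{\delta/4}.
\]
We say that $i,i'\in I$ are \textsl{close} if $|x_i-x_{i'}|\le e^{-B}$. We say that $i$ is \textsl{regular} (for $n$) if $\Ima(\gamma_iu)\le B$, if $i$ is close to at most $B$ indices, and if the disk $|x-x_i|<e^{-B}/2$ contains neither $0$ nor $1728$.

\begin{Lem}\label{lem:close}
The number of pairs of close indices is $O\big(N(\log n)^{m+1}\big)$.
\end{Lem}

\begin{proof}
In the coordinate $x=j(z)$, the density of the hyperbolic metric is $O(|x-x_0|^{-2/3})$ near $x_0=0$ and $x_0=1728$, and it is bounded away from these two points. A segment of length at most $e^{-B}$ thus has hyperbolic length $O(e^{-B/3})$. So, if $i$ and $i'$ are close, there is $\eta\in\mathrm{SL}_2(\bZ)$ such that the hyperbolic distance between $\eta\gamma_iu$ and $\gamma_{i'}u$ is $O(e^{-B/3})$. Consider the integer matrix
\[
 g=\adj(\gamma_{i'})\,\eta\,\gamma_i,
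\]
where $\adj$ denotes the adjugate. We have $1\le\det g\le S^2$, and $g$ moves $u$ by $O(e^{-B/3})$. The stabilizer of $u$ in $\mathrm{SL}_2(\bR)$ is compact and spans a plane of $M_2(\bR)$. Hence $g$ has entries $O(S)$ and lies within $O(Se^{-B/3})$ of this plane. The exterior product of three such matrices has integer coordinates of size $O(S^3e^{-B/3})$, so it vanishes. All the matrices $g$ therefore lie in one plane. In particular, the number of those whose entries have greatest common divisor $e$ is $O(S^2/e^2)$, and $e=O(S)$.

Fix such a matrix $g$. Its rows belong to each component $\Lambda_l$ of $i$, so the index $p$ of $\Lambda_l$ is one of the $O(\log n)$ primes dividing $\det g$. Given $p$, there is at most one choice for $\Lambda_l$ if $p\nmid e$, and there are $p+1$ choices otherwise. This leaves $O(e(\log n)^m)$ choices for $i$. Finally, $g$ and $i$ determine $\adj(g\gamma_i^{-1})=\eta^{-1}\gamma_{i'}$, hence $i'$. We conclude by summing over $e$.
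\end{proof}

\begin{Lem}\label{lem:reg}
All but $o(|I|)$ indices $i\in I$ are regular.
\end{Lem}

\begin{proof}
If $\Ima(\gamma_iu)>B$, the second row $(c,d)$ of $\gamma_i$ satisfies $|cu+d|^2<S/B$. There are $O(S/B)$ such non-zero rows. Given $(c,d)$, with greatest common divisor $e$, the determinant takes at most $S/e$ values. Each of them corresponds to $e$ classes of first rows modulo $\bZ(c,d)$, and such a class determines $\Lambda(i)$. So the first condition fails for $O(N/B)$ indices.

By Lemma~\ref{lem:close}, the second condition fails for $O(N(\log n)^{m+1}/B)$ indices. The indices with $|x_i|<e^{-B}/2$ are pairwise close, so their number is $O(N^{1/2}(\log n)^{m+1})$. The same holds near $1728$. All these numbers are $o(|I|)$ by \eqref{sizeI}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mod}]
Suppose that \eqref{system} has a non-zero solution $P_n$ for each large $n$, with $\nu$ as in Section~\ref{sec:not}. We apply Proposition~\ref{prop:maj} with $\cG$ the set of all large integers.

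Let $i$ be regular. Since $j$ is a covering above $\bC\setminus\{0,1728\}$, there is a holomorphic map $\psi_i$ from the disk $|x-x_i|<e^{-B}/2$ to the upper half-plane, such that $\varphi_i\circ\psi_i$ is the identity and $\psi_i(x_i)=u$. By Schwarz's lemma,
\begin{equation}\label{psi}
 |\psi_i(x)-u|\ll e^B|x-x_i|\qquad\textrm{for } |x-x_i|\le e^{-B}/4 .
\end{equation}
On the hyperbolic ball of centre $u$ and radius $1$, we have $1\ll\Ima(\gamma_iz)\ll B$, and so $|\varphi_i|\le e^{O(B)}$. Let $U$ be the disk $|z-u|\le e^{-B^2/2}$. Cauchy's inequality gives
\begin{equation}\label{phi}
 |\varphi_i(z)-\varphi_i(z')|\le e^{O(B)}|z-z'|\qquad(z,z'\in U).
\end{equation}
In particular, $\psi_i\circ\varphi_i$ is defined on $U$. It is the identity near $u$, hence on $U$, so $\varphi_i$ is injective on $U$. The same conclusions hold, with the same disk $U$, if $i$ is regular for $n+1$.

We say that $\theta\in Z_n(P_n)$ is \textsl{attached} to the regular index $i$ if $\pr(x_i,\theta)>B^2$. As $|x_i|\le e^{O(B)}$, such a root is finite and satisfies $\log|\theta-x_i|\le-\pr(x_i,\theta)+O(B)$. Then \eqref{psi} yields
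\[
 -\log|\psi_i(\theta)-u|\ge\tfrac12\pr(x_i,\theta).
\]
Let $W_{n,i}$ be the multiset of these points $\psi_i(\theta)$, all of which lie in $U$. If $i$ is not regular, let $W_{n,i}$ be empty. For regular $i$, Lemma~\ref{lem:roots} and \eqref{param} give
\[
 \wt_n(W_{n,i})\ge\tfrac12(V-5n-nB^2)\ge V/4 .
\]
Together with Lemma~\ref{lem:reg}, this proves \ref{H1}.

To prove \ref{H2}, we use the modular polynomials $\Phi_k\in\bZ[X_1,X_2]$. Up to sign, $\Phi_k$ is monic in each variable, of degree at most $k^2$. The logarithm of its height is $O(k^3)$ by \cite{Co}. Hence, for an algebraic number $\theta$, the roots of $\Phi_k(\theta,\cdot)$ have height $O(k^3(h(\theta)+1))$. Let $Y$ be the multiset of the roots of all the polynomials $\Phi_k(\theta,\cdot)$, where $k\le A^2$ and $\theta$ runs through the finite points of $Z_n(P_n)$. It is stable under conjugation over $\bQ$, and \eqref{sumh} gives $\sum_{y\in Y}(h(y)+1)\ll A^{12}H$. Let $n'\in\{n,n+1\}$. Applying \eqref{liou} to the numbers $1/(y-\theta')$, we get
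\begin{equation}\label{liouM}
 \sum_{y\in Y}\ \sum_{\substack{\theta'\in Z_{n'}(P_{n'})\\ \theta'\ne y,\infty}}\log^+\frac1{|y-\theta'|}\ll A^{12}nH .
\end{equation}

Let $(i,i')$ be an $l$-adjacent pair of $I(n)$, and let $p,p'$ be the indices in $\bZ^2$ of the $l$-th components. We have $p\Lambda(i')\subseteq\Lambda(i)$, so $p\gamma_{i'}=g\gamma_i$ for an integer matrix $g$ of determinant $pp'\le A^2$. Suppose that $v=\psi_i(\theta)\in W_{n,i}$ and $v'=\psi_{i'}(\theta')\in W_{n',i'}$ are distinct, and put
\[
 y=\varphi_{i'}(v)=j(g\gamma_iv).
\]
Since $j(\gamma_iv)=\theta$, the number $y$ is a root of $\Phi_k(\theta,\cdot)$ for some $k\le A^2$. It differs from $\theta'=\varphi_{i'}(v')$, because $\varphi_{i'}$ is injective on $U$. By \eqref{phi} and the bound $|v-v'|\le2e^{-B^2/2}$, we have
\[
 \log\frac2{|v-v'|}\le2\log^+\frac1{|y-\theta'|}.
\]
The regular indices to which a given root $\theta$ is attached are pairwise close, so there are at most $B$ of them. Each term of \eqref{liouM} thus arises from at most $B|I_l|$ pairs $(i,i')$. The mean of $\cE(W_{n,i},W_{n',i'})$ is therefore
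\[
 \ll BA^{12}nH/|I|\ll n^{-\delta/2}(\log n)^m\,VT,
\]
which proves \ref{H2}.

By Proposition~\ref{prop:maj}, the point $u$ belongs to some $W_{n,i}$. Then $j(\gamma_iu)$ is a root of $P_n$, and the modular equation shows that $j(u)$ is algebraic. This is a contradiction, and $\delta>0$ was arbitrary.
\end{proof}

\section{Proofs of the main theorems}\label{sec:low}

It remains to establish the lower bounds. The first lemma is the usual application of the box principle (compare \cite[Appendix]{R10}).

\begin{Lem}\label{lem:box}
Suppose that $\kappa\sigma+\tau<1$. Suppose also that, for large $n$, the set $\cX_n$ is a union of at most $n^{\kappa\sigma+o(1)}$ subsets of chordal diameter at most $\exp(-e^n/2)$. Then $\hnu(\cX)\ge1+\beta-\kappa\sigma-\tau$.
\end{Lem}

\begin{proof}
Fix $\nu<1+\beta-\kappa\sigma-\tau$ and put $V=n^\nu$ and $H=n^\beta$. Split each subset according to whether $|x|\le1$ or not, and choose one point in each non-empty part. The quantities which define $|P|_x$ at the chosen points have real and imaginary parts given by $M\le n^{\kappa\sigma+\tau+o(1)}$ real linear forms in the coefficients of $P$. These forms are bounded in absolute value by $2^{n+1}\|P\|$.

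There are more than $e^{(n+1)H}$ polynomials of degree at most $n$ with integer coefficients in $[0,e^H]$. Their images in $\bR^M$ are covered by $\exp(O(M(V+H)))=\exp(o(nH))$ cubes of side $e^{-V}/4$. Two of them have their images in the same cube. Their difference $P$ satisfies $\|P\|\le e^H$ and $|P|_x\le e^{-V}/2$ at each chosen point. Within one part, $|P|_x$ varies by at most $\exp(O(H)-e^n/2)$. So $P$ is a solution of \eqref{system} when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ell} and~\ref{thm:mod}]
In both cases $\cX_n$ has $O(n^{\kappa\sigma})$ elements. In the modular case, this holds because $\bZ^2$ has $O(X^2)$ sublattices of index at most $X$. Lemma~\ref{lem:box} gives the lower bounds. The upper bounds are \eqref{upE} and Proposition~\ref{prop:mod}.
\end{proof}

For Theorem~\ref{thm:rank} we adapt Khintchine's construction of singular systems \cite{Kh}. For $z\in E$ and $\mathbf c\in\bZ^s$, we write $z\mathbf c=(c_1z,\dots,c_sz)\in E^s$ and $\|\mathbf c\|=\max|c_i|$.

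\begin{Lem}\label{lem:sing}
There is a point $\mathbf u=(u_1,\dots,u_s)\in E^s$, with $\wp(u_1),\dots,\wp(u_s)$ finite and algebraically independent over $\bQ$, which has the following property. For each large $n$, there are $z\in E$ and $\mathbf c\in\bZ^s$ with $\|\mathbf c\|\le\log n$ such that $\mathbf u$ lies within $\exp(-e^n)$ of $z\mathbf c$.
\end{Lem}

\begin{proof}
Enumerate the non-zero polynomials $Q_1,Q_2,\dots$ of $\bZ[X_1,\dots,X_s]$. We construct vectors $\mathbf c_k\in\bZ^s$, increasing integers $n_k\ge\exp\|\mathbf c_k\|$, and nested closed balls $U_k\subset E^s$ of positive radius, with $U_k$ centred on the curve $E\mathbf c_k$. We start with $\mathbf c_1=(1,\dots,1)$, $n_1=3$ and any such ball $U_1$.

Suppose that step $k$ is done. Torsion points are dense in $E$, so there is a point $z_k$ of finite order $q$ such that $z_k\mathbf c_k$ is interior to $U_k$. Let $z'\in E$ have prime order $p>q+2\deg Q_k+1$. The function $\wp$ takes $(p-1)/2>\deg Q_k$ values on the non-zero multiples of $z'$. Hence $Q_k(\wp(b_1z'),\dots,\wp(b_sz'))\ne0$ for some $\mathbf b\in\{1,\dots,p-1\}^s$. Choose $\mathbf c_{k+1}$ congruent to $\mathbf c_k$ modulo $q$ and to $\mathbf b$ modulo $p$, and then choose $n_{k+1}$.

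The curve $E\mathbf c_{k+1}$ passes through $z_k\mathbf c_k$ and through $z'\mathbf b$. So, at all but finitely many points $\mathbf y$ of this curve, the values $\wp(y_i)$ are finite and $Q_k(\wp(y_1),\dots,\wp(y_s))\ne0$. We may therefore take a ball $U_{k+1}\subseteq U_k$, centred on this curve, on which these two conditions hold, and all of whose points are within $\exp(-e^{n_{k+1}})$ of $z_k\mathbf c_k$.

Let $\mathbf u$ be the point common to all the balls $U_k$. Its coordinates have the required independence. For $n_k\le n<n_{k+1}$, we take $z=z_k$ and $\mathbf c=\mathbf c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The upper bound follows from Theorem~\ref{thm:ell}, applied to a point $u_i$ such that $\wp(u_i)$ is transcendental. Now let $\mathbf u$ be given by Lemma~\ref{lem:sing}, and let $z$ correspond to a large integer $n$. Each sum $a_1u_1+\dots+a_su_s$ with $\max|a_i|\le n^\sigma$ lies within $O(n^\sigma\exp(-e^n))$ of a point $bz$, where $b\in R$ and $|b|\le sn^\sigma\log n$. There are $n^{\kappa\sigma+o(1)}$ such elements $b$, and $\wp$ is Lipschitz for the chordal distance. Lemma~\ref{lem:box} then gives $\hnu(\cX)\ge1+\beta-\kappa\sigma-\tau$.
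\end{proof}

\end{document}
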